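\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Resonance widths of open random band matrices in the delocalized regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complex eigenvalues of $H+i\Gamma$, where $H$ is an $N\times N$ Hermitian or real symmetric Gaussian block band matrix of band width $W$, and $\Gamma\ge0$ has growing rank $M$ and is supported in an end block. We find the limiting distribution of their imaginary parts for $\sqrt N\log^CN\le W\le N/\log^CN$, without the sigma-model approximation. For a fully open end ($M=W$) the law is a ratio of complete elliptic integrals. It has a gap at the Thouless energy and the $y^{-3/2}$ tail predicted by Borgonovi, Guarneri and Shepelyansky. For $\log^CN\le M\ll W^2/N$ we obtain the law of the Gaussian Unitary Ensemble, and for $M\asymp W^2/N$ a family of crossover laws.
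\end{abstract}

\section{Introduction}

When a quantum system with Hamiltonian $H$ is connected to the outside world by $M$ channels, its energy levels become resonances. They are modelled by the eigenvalues $z_1,\dots,z_N$ of
\begin{equation}\label{Heff}
\mathcal H=H+i\Gamma,\qquad \Gamma\ge0,\quad \mathrm{rank}\,\Gamma=M,
\end{equation}
and a basic problem is to find the distribution of the widths $y=\Im z_l$ (see the review \cite{FSav}).

For $H$ from the Gaussian Unitary Ensemble (GUE) the answer is known. For $1\ll M\ll N$ the widths are separated from zero and have density proportional to $y^{-2}$ \cite{FSom,HILSS}. A mean-field matrix, however, does not describe a long disordered wire, where a particle must diffuse to the opening before it can escape. For such systems Borgonovi, Guarneri and Shepelyansky \cite{BGS} predicted, from a diffusion argument and numerics, that the widths start at the Thouless energy and that their density decays as $y^{-3/2}$; see also \cite{Ko}. More recent physical treatments are \cite{FST,Fy1,Fy2}.

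The standard model of a wire is a block band matrix. Let $H=\{H_{jk}\}_{j,k=1}^n$ be Hermitian ($\beta=2$) or real symmetric ($\beta=1$), with $W\times W$ blocks and $N=nW$. We take $H_{jk}=0$ for $|j-k|>1$ and the density proportional to
\begin{equation}\label{model}
\exp\Big\{-\frac\beta4\sum_{|j-k|\le1}J_{jk}^{-1}\,\Tr H_{jk}H_{kj}\Big\},\qquad J=\frac{1+b\Delta}{W}.
\end{equation}
Here $\Delta$ is the Neumann Laplacian on $\{1,\dots,n\}$ and $0<b<1/2$ is fixed. The limiting density of states is
\[
\rho(E)=v/\pi,\qquad v=v(E)=\sqrt{1-E^2/4},\qquad |E|<2.
\]
We open the wire at one end: $\Gamma=\gamma\Pi$, where $\gamma>0$ is fixed and $\Pi$ projects on $M\le W$ coordinates of the $n$-th block.

The closed wire is now well understood. As predicted in \cite{FM}, it is delocalized for $W\gg\sqrt N$ \cite{SS21,YY,ER} and localized for $W\ll\sqrt N$ \cite{Dr,FZ}; see \cite{GR} for the critical window. For the open wire, M.~Shcherbina and T.~Shcherbina \cite{SS22} treated fixed $M$ and $\beta=2$ in the sigma-model approximation, and showed that in the delocalized regime the widths follow the GUE law. We know of no rigorous result for band matrices in a regime where diffusion changes that law.

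The aim of this paper is to find the law in that regime, for the model (\ref{model}) itself. Throughout we assume
\begin{equation}\label{range}
n\ge\log^{C_0}N,\qquad W/n=W^2/N\ge\log^{C_0}N,
\end{equation}
where $C_0$ is a sufficiently large absolute constant. Up to logarithms, this is the whole delocalized regime with $n\to\infty$. Let $\mathsf K(k)$ and $\mathsf E(k)$ be the complete elliptic integrals of modulus $k$.

\begin{theorem}\label{t:1}
Let $\beta\in\{1,2\}$, $M=W$, and assume (\ref{range}). For every bounded continuous $\chi$,
\[
\frac1N\sum_{l=1}^N\chi(\Re z_l,\,n^2\Im z_l)\to\int_{-2}^2\rho(E)\int\chi(E,bv\omega)\,\mu(d\omega)\,dE
\]
in probability, where $\mu$ is the probability measure on $[\pi^2/4,\infty)$ given by
\begin{equation}\label{law}
\mu\big((\mathsf K(k)^2,\infty)\big)=\frac{\mathsf E(k)}{\mathsf K(k)},\qquad 0\le k<1.
\end{equation}
\end{theorem}

The law $\mu$ does not depend on $\beta$, $\gamma$, $b$ or $E$. Its density jumps from $0$ to $4/\pi^2$ at $\omega=\pi^2/4$. At this point $2\Im z$ equals the decay rate of the slowest mode of a diffusion with coefficient $2bv$, absorbed at one end of the wire. As $\omega\to\infty$, the density is asymptotic to $\frac12\omega^{-3/2}$, which is the prediction of \cite{BGS}. We have not found (\ref{law}) in the literature.

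To describe smaller openings, we introduce the transmission coefficient of a channel and the action of a pendulum:
\begin{equation}\label{action}
T=\frac{4\gamma v}{1+\gamma^2+2\gamma v},\qquad
\cS(\omega,\varphi)=\min_{\phi(1)=\varphi}\int_0^1\Big(\frac{\dot\phi^2}4+\omega\sin^2\frac\phi2\Big)dt .
\end{equation}
For $\kappa\ge0$ set
\begin{equation}\label{Psi}
\Psi_{\kappa,T}(s)=\min_{0\le\varphi\le\pi}\Big\{\kappa^{-1}\cS(\kappa s,\varphi)-\log\Big(1-T\cos^2\frac\varphi2\Big)\Big\},
\end{equation}
where for $\kappa=0$ the first term means $s\sin^2(\varphi/2)$. By Lemma \ref{l:var}, $\Psi_{\kappa,T}(s)=\int\min(s,s')\,\mu_{\kappa,T}(ds')$ for a unique probability measure $\mu_{\kappa,T}$ on $(0,\infty)$.

\begin{theorem}\label{t:2}
Let $\beta\in\{1,2\}$ and assume (\ref{range}). Suppose that $M\ge\log^{C_0}N$ and $MN/W^2\to\nu\in[0,\infty)$, and put $\kappa=\nu/(4bv^2)$. For every bounded continuous $\chi$,
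\[
\frac1N\sum_{l=1}^N\chi\Big(\Re z_l,\,\frac NM\Im z_l\Big)\to\int_{-2}^2\rho(E)\int\chi\Big(E,\frac s{4v}\Big)\mu_{\kappa,T}(ds)\,dE
\]
in probability. For $\kappa=0$ the limit is the GUE law, with density $s^{-2}$ on $[T,T/(1-T)]$. For $\kappa>0$ the support of $\mu_{\kappa,T}$ starts at a point $s_*<T$, where $\kappa s_*$ is the least positive root of $\sqrt\omega\tan\sqrt\omega=\kappa T$.
\end{theorem}

Thus the GUE law breaks down when $M$ reaches the order of the conductance of the wire,
\[
g=4bv^2W/n .
\]
Both theorems describe all but $o(N)$ resonances, so they do not exclude a few resonances inside the gap. The range $W^2/N\ll M<W$ is not treated here.

The theorems follow from the asymptotics of the potential
\begin{equation}\label{f}
f(z)=\log\bigg|\frac{\det(H+i\Gamma-z)}{\det(H-i\Gamma-z)}\bigg|=\sum_{l=1}^N\log\bigg|\frac{z-z_l}{z-\bar z_l}\bigg|\le0,\qquad \Im z>0 .
\end{equation}

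\begin{theorem}\label{t:3}
Assume (\ref{range}), fix a compact set $I\subset(-2,2)$ and $C_1>1$, and put $\omega=n^2y/(bv)$. Consider two cases.
\begin{itemize}
\item[(a)] $M=W$, $\ C_1^{-1}\le n^2y\le C_1$, and $\mathcal F=g\,\cS(\omega,\pi)$.
\item[(b)] $\log^{C_0}N\le M\le C_1W/n$, $\ C_1^{-1}\le Ny/M\le C_1$, and
\[
\mathcal F=\min_{0\le\varphi\le\pi}\big\{g\,\cS(\omega,\varphi)-M\log\big(1-T\cos^2(\varphi/2)\big)\big\}.
\]
\end{itemize}
In both cases, uniformly in $E\in I$ and $y$,
\[
\E\,|2f(E+iy)+\mathcal F|\le C\,Ny\,(\log N)^{-1/2}.
\]
\end{theorem}

We build the wire one block at a time and follow the response of a doubled determinant to a rotation of its boundary field. An exact identity expresses this response through the absorption in the wire. Every error term therefore carries the small absorption as a factor, and this is what allows us to reach $W\approx\sqrt N$. In the limit the response solves a Burgers equation whose characteristics are pendulum trajectories.

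Several ingredients have well-known antecedents. Resonance densities were related to reflection from an absorbing sample in \cite{FST}. The rotation angle and Burgers-type equations are familiar in the physics of metallic wires \cite{Naz,Bee}. We also use the integration by parts technique of \cite{PS}, a contraction argument in the spirit of \cite{HRS}, and the method of characteristics of \cite{HL,vSW}.

The paper is organized as follows. Section \ref{s:2} gives the determinant representation, and Section \ref{s:3} derives the pendulum equation. Theorem \ref{t:3} is proved in Section \ref{s:4}, and Theorems \ref{t:1} and \ref{t:2} in Section \ref{s:5}. The Appendix collects the facts about (\ref{action}) and some probabilistic estimates.

\subsection{Notation}
Constants $C,c>0$ may depend on $b,\gamma,I,C_1$.
\begin{itemize}
\item We write $\xi\lesssim\zeta$ or $\xi=O_*(\zeta)$ if $|\xi|\le\zeta\log^CN$ for large $N$, with an absolute exponent $C$. Only finitely many exponents occur, and $C_0$ is large compared with all of them.
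\item An event holds \emph{w.o.p.} if its probability is at least $1-N^{-D}$ for every $D$ and large $N$. We denote by $\|\xi\|_*$ the $L^p(\mathbb P)$ norm with $p=\log^2N$, so that $|\xi|\le e\|\xi\|_*$ w.o.p. Uniformity in continuous parameters follows from a union bound over a grid, since the functions involved have Lipschitz constants at most $N^C$.
\item We set $a=1-2b$, $\ m_0=E/2+iv$, $\ q_0=bm_0$, $\ \tau=\sqrt a/32$, and
\[
\delta=\log^{-2}N,\qquad \eps=ny,\qquad r=y+W^{-1},\qquad \vartheta=n^{-1}+g^{-1/2}.
\]
Note that $-1/m_0=m_0-E$. In both cases of Theorem \ref{t:3},
\begin{equation}\label{scales}
\omega\le C,\qquad g\omega=4vNy\ge c\log^{C_0}N,\qquad \eps^2\le Cy,\qquad r\le C\eps\log^{-C_0}N .
\end{equation}
\item $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms, and $\Im X=(X-X^*)/2i$. For a matrix $F$ on $\mathbb C^2\otimes\mathbb C^W$, the $2\times2$ matrix $\langle F\rangle$ is its normalized partial trace over $\mathbb C^W$, and $F^{\mathsf t}$ is its partial transpose in $\mathbb C^W$. The trace on $\mathbb C^2$ is $\mathrm{tr}$.
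\item With the Pauli matrices $\sigma_1,\sigma_3$ and $q\in\mathbb C$, we put
\[
\be_\phi=i(\sigma_3\cos\phi+\sigma_1\sin\phi),\qquad [q]_\phi=\Re q+\Im q\,\be_\phi .
\]
$\mathbb V$ is the real span of $1,\be_0,\be_{\pi/2}$. Every $\bq\in\mathbb V$ is a unitary matrix times its Euclidean norm $|\bq|$. The \emph{height} of $\bq$ in the direction $\psi$ is $h_\psi(\bq)=-\frac12\tr\be_\psi\bq$.
\end{itemize}

\section{Determinant representation}\label{s:2}

The off-diagonal entries of $H_{jj}$ have variance $a/W$ for $1<j<n$, and $(a+b)/W$ for $j=1,n$. Write $H_{nn}=A^\circ+A^\bullet$, where $A^\circ$ and $A^\bullet$ are independent Gaussian blocks with variances $a/W$ and $b/W$. Define the Schur complements
\begin{equation}\label{rec}
X_1=H_{11}-E+iy,\qquad X_{j+1}=H_{j+1,j+1}-E+iy-H_{j+1,j}X_j^{-1}H_{j,j+1},
\end{equation}
with $A^\circ$ in place of $H_{nn}$ in the last step, and put $X_\bullet=X_n+A^\bullet$. All these matrices satisfy $\Im X\ge y$. Taking adjoints in (\ref{f}) and eliminating the first $n-1$ blocks, we get
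\begin{equation}\label{f2}
f(E+iy)=\log|\det(X_\bullet-i\Gamma)|-\log|\det(X_\bullet+i\Gamma)|,
\end{equation}
where $\Gamma$ is now regarded as a $W\times W$ matrix.

For a $W\times W$ matrix $X$ let $\bX=\mathrm{diag}(X,X^*)=\Re X+\be_0\Im X$. For $\bq\in\mathbb V$ set
\[
\ell_X(\bq)=W^{-1}\log\det(\bX+\bq),\qquad \bm_X(\bq)=-\langle(\bX+\bq)^{-1}\rangle .
\]
Write $\bq=\left(\begin{smallmatrix}w&i\eta\\ i\eta&\bar w\end{smallmatrix}\right)$. Then
\begin{equation}\label{herm}
\det(\bX+\bq)=\det\big((X+w)^*(X+w)+\eta^2\big).
\end{equation}
Block inversion shows that $\bm_X(\bq)\in\mathbb V$, and we have $d\ell_X=-\tr(\bm_X\,d\bq)$.

\begin{lemma}\label{l:ward}
Let $h=h_\psi$, where either $\psi=\pi/2$, or $\Im X\ge0$ and $0\le\psi\le\pi/2$. If $h(\bq),h(\bq')>0$ and $\cG=(\bX+\bq)^{-1}$, then
\begin{equation}\label{ward}
\|\cG\|\le\frac1{h(\bq)},\qquad |\bm_X(\bq)|^2\le\frac{\|\cG\|_2^2}{2W}\le\frac{h(\bm_X(\bq))}{h(\bq)} .
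\end{equation}
Moreover, with $d(\bq,\bq')=|\bq-\bq'|/\sqrt{h(\bq)h(\bq')}$,
\begin{equation}\label{contr}
d\big(\bm_X(\bq),\bm_X(\bq')\big)\le d(\bq,\bq').
\end{equation}
\end{lemma}
\begin{proof}
The Hermitian part of $-\be_\psi(\bX+\bq)$ is $\cos\psi\,\Im X+h(\bq)\ge h(\bq)$. This gives the norm bound. Multiplying by $\cG^*$ and $\cG$ and taking the trace gives the last inequality in (\ref{ward}), and the remaining one is Cauchy--Schwarz. The resolvent identity and Cauchy--Schwarz then give (\ref{contr}).
\end{proof}

For $\Im X\ge0$ and $\Im q>0$ define
\begin{gather*}
m_X(q)=-W^{-1}\Tr(X+q)^{-1},\qquad \cA_X(q)=4\Im q\;\big((X+q)^{-1}\big)^*\,\Im X\,(X+q)^{-1},\\
u_X(q,\phi)=W^{-1}\log\det\big(1-\sin^2(\phi/2)\,\cA_X(q)\big).
\end{gather*}
We have $1-\cA_X=S^*S$ with $S=(X+\bar q)(X+q)^{-1}$. Hence the eigenvalues $\alpha_i$ of the absorption matrix $\cA_X$ lie in $[0,1]$. The response studied below is
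\begin{equation}\label{P}
P_X([q]_\phi)=-\partial_\phi u_X(q,\phi)=\frac1W\sum_i\frac{\alpha_i\sin\phi}{2-\alpha_i(1-\cos\phi)} .
\end{equation}
Differentiating each term, we see that
\begin{equation}\label{Pder}
\partial_\phi P_X\ge P_X\cot\phi,\qquad 0<\phi<\pi .
\end{equation}

\begin{lemma}\label{l:polar}
For $\Im X\ge0$, $\Im q>0$ and $|\phi|<\pi$,
\begin{align}
\ell_X([q]_\phi)&=2W^{-1}\log|\det(X+q)|+u_X(q,\phi),\label{ell}\\
\bm_X([q]_\phi)&=\big[m_X(q)-\partial_qu_X\big]_\phi+\frac{\partial_\phi u_X}{2\Im q}\,\be_{\phi+\pi/2},\label{polar}\\
P_X([q]_\phi)&=W^{-1}\Tr\,(\bX+[q]_\phi)^{-1}\be_{\pi/2}\,\Im X,\label{Ptr}
\end{align}
where $\partial_q$ is the Wirtinger derivative. If $|q|$, $1/\Im q$ and $1/\cos(\phi/2)$ are $O_*(1)$, then $u_X$ and its derivatives of order at most three are $O_*(W^{-1}\Tr\cA_X(q_0))$.
\end{lemma}
\begin{proof}
For $\bq=[q]_\phi$, the matrix on the right of (\ref{herm}) equals $(X+q)^*(X+q)-4\Im q\sin^2(\phi/2)\,\Im X$. This proves (\ref{ell}), and (\ref{polar}) is the identity $d\ell_X=-\tr(\bm_Xd\bq)$ in the coordinates $(q,\phi)$.

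Conjugation by $e^{-i\psi\sigma_2/2}$ sends every $\be_\phi$ to $\be_{\phi+\psi}$. So $\det(\Re X+\be_\psi\Im X+[q]_{\phi+\psi})$ does not depend on $\psi$, and differentiating at $\psi=0$ gives (\ref{Ptr}).

Finally, $(X+q)^{-1}=(X+q_0)^{-1}\big(1+(q_0-q)(X+q)^{-1}\big)$. Thus $\cA_X(q)$ and its derivatives have operator norm $O_*(1)$ and trace norm $O_*(\Tr\cA_X(q_0))$. It remains to use $\|(1-\sin^2(\phi/2)\cA_X)^{-1}\|\le\cos^{-2}(\phi/2)$.
\end{proof}

\section{Derivation of the pendulum equation}\label{s:3}

\subsection{One step of the recursion}

Put $\zeta_X(\phi)=m_X(q_0)-\partial_qu_X(q_0,\phi)-m_0$. We call $X$ \emph{admissible} if $\Im X\ge y$ and
\begin{equation}\label{adm}
\Im m_X(i\tau)\le\frac2{\sqrt a},\qquad \sup_{0\le\phi\le\pi-\delta}|\zeta_X(\phi)|\le\eps,\qquad \Tr\cA_X(q_0)\le8W\eps .
\end{equation}
In this subsection $X$ is deterministic and admissible, and
\[
X'=A-E+iy-BX^{-1}B^* .
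\]
Here $A$ is a Gaussian diagonal block of variance $a'/W$, with $a'\in\{a,a+b\}$, and $B$ is an independent off-diagonal block of variance $b/W$. The parameter $q$ ranges over a fixed compact set $\mathcal D$ of the upper half-plane, which contains $i\tau$, $i\gamma$ and a neighbourhood of $q_0$. We take $0\le\phi\le\pi-\delta$ and put
\[
\bq=[q]_\phi,\qquad h=h_{\phi/2},\qquad \mathbf w=\bq-E+y\be_0,\qquad \widehat\bm=\bm_{X'}(\bq),\qquad \bm=\E\,\widehat\bm .
\]
Note that $h(\mathbf w)\ge h(\bq)\ge c\delta$. For $\mathbf u\in\mathbb V$ of positive height, let
\[
\Phi(\mathbf u)=-\big(\mathbf w+a'\mathbf u+b\,\bm_X(b\mathbf u)\big)^{-1}.
\]

\begin{proposition}\label{p:step}
We have $h(\bm)\ge c\,h(\bq)^3$ and
\begin{gather}
\|\widehat\bm-\bm\|_*\lesssim W^{-1},\qquad \|P_{X'}(\bq)-\E P_{X'}(\bq)\|_*\lesssim\sqrt\eps/W,\label{conc}\\
\bm=\Phi(\bm)+O_*(W^{-1}),\label{SD}\\
\E P_{X'}(\bq)=P_X(b\bm)+2y\,h_{\pi/2}(\bm)+O_*(\eps/W).\label{cur}
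\end{gather}
Moreover, every $\mathbf u\in\mathbb V$ with $|\mathbf u|\lesssim1$ and $0<1/h(\mathbf u)\lesssim1$ satisfies
\begin{equation}\label{stab}
|\mathbf u-\bm|\lesssim|\mathbf u-\Phi(\mathbf u)|+W^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
\mathbf T=\begin{pmatrix}A+\mathbf w&B\\B^*&\bX\end{pmatrix},\qquad \cG=\mathbf T^{-1}=\{\cG_{ij}\}_{i,j=1}^2 .
\]
Then $\cG_{11}=(\bX'+\bq)^{-1}$ and $\det\mathbf T=\det\bX\,\det(\bX'+\bq)$.

\emph{Step 1: norm bounds.} By (\ref{ward}) and (\ref{adm}), the number of singular values of $X$ in $[0,\tau]$ is at most $4W\tau\,\Im m_X(i\tau)\le W/4$. Let $\mathcal V$ be the span of the corresponding right singular vectors. Its real dimension is at most $W/2$, while $\mathbb P(\|Bx\|\le t)\le(Ct)^W$ for each unit vector $x\in\mathbb C^W$.

A net argument therefore shows that, outside an event of probability $e^{-cW}$, we have $\|A\|+\|B\|\le C$ and $\|Bx\|\ge c\|x\|$ on $\mathcal V$. Consequently $\|Xx\|+\|Bx\|\ge c\|x\|$ for all $x$. The same holds for $X^*$.

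Let $x=(x_1,x_2)$ be a unit vector and $t=\|\mathbf Tx\|$. The Hermitian part of $-\be_{\phi/2}\mathbf T$ gives $h(\bq)\|x_1\|^2\le t$. The two rows of $\mathbf T$ give $\|Bx_2\|+\|\bX x_2\|\le2t+C\|x_1\|$. Hence $t\ge c\,h(\bq)$, that is,
\begin{equation}\label{Gb}
\|\cG\|\le C/h(\bq)\lesssim1 .
\end{equation}
We always have $\|\cG\|\le C/(y\delta)\le N^2$, so the exceptional event is negligible in the norm $\|\cdot\|_*$.

Put $\Lambda=(\Im X)^{1/2}$ and $\mathcal R_0=(\bX+[q_0]_0)^{-1}$. The matrices $\Lambda\mathcal R_0$ and $\mathcal R_0\Lambda$ have norms at most $C$ and, by (\ref{adm}), squared Hilbert--Schmidt norms at most $CW\eps$. The identities $\cG\mathbf T=\mathbf T\cG=1$ bound the norms of $\cG_{i2}\mathcal R_0^{-1}$ and $\mathcal R_0^{-1}\cG_{2i}$ by $C(1+\|\cG\|)(1+\|B\|)$. Thus, for $i=1,2$,
\begin{equation}\label{weight}
\|\cG_{i2}\Lambda\|+\|\Lambda\cG_{2i}\|\lesssim1,\qquad \|\cG_{i2}\Lambda\|_2^2+\|\Lambda\cG_{2i}\|_2^2\lesssim W\eps .
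\end{equation}

\emph{Step 2: concentration.} The rotation argument which gave (\ref{Ptr}), applied to $\det\mathbf T$, yields the exact identity
\begin{equation}\label{exact}
P_{X'}(\bq)=W^{-1}\Tr\cG_{22}\,\be_{\pi/2}\Lambda^2+2y\,h_{\pi/2}(\widehat\bm).
\end{equation}
Regard $A$ and $B$ as functions of standard Gaussian variables. By (\ref{Gb}), the gradient of $\widehat\bm$ is $O_*(W^{-3/2}W^{1/2})$. By (\ref{weight}), the gradient of the first term in (\ref{exact}) is $O_*(W^{-3/2}(W\eps)^{1/2})$. Now (\ref{conc}) follows from (\ref{poinc}).

\emph{Step 3: integration by parts.} Take the partial trace of $(A+\mathbf w)\cG_{11}+B\cG_{21}=1$, integrate by parts, and use (\ref{conc}). This gives
\begin{equation}\label{SD1}
-\big(\mathbf w+a'\bm-b\,\E\langle\cG_{22}\rangle\big)\bm=1+O_*(W^{-1}).
\end{equation}
For $\beta=1$ the error also contains the terms $W^{-1}\E\langle\cG_{i1}^{\mathsf t}\cG_{i1}\rangle$. From (\ref{SD1}) and (\ref{Gb}) we get $|\bm|\ge c\,h(\bq)$. Then (\ref{ward}) gives $h(\bm)\ge h(\bq)|\bm|^2\ge c\,h(\bq)^3$. Hence $\mathcal R=(\bX+b\bm)^{-1}$ satisfies $\|\mathcal R\|\lesssim1$ and, by the resolvent identity, $\|\Lambda\mathcal R\|_2^2\lesssim W\eps$.

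Integration by parts in $\bX\cG_{22}+B^*\cG_{12}=1$ gives
\[
(\bX+b\bm)\,\E\cG_{22}=1-b\,\E(\widehat\bm-\bm)\cG_{22}+(2-\beta)\,bW^{-1}\,\E\,\cG_{12}^{\mathsf t}\cG_{12}.
\]
Therefore, for any deterministic $F$,
\[
|\Tr F(\E\cG_{22}-\mathcal R)|\lesssim W^{-1}\max_i\big(\E\|\cG_{i2}F\mathcal R\|_1^2\big)^{1/2}.
\]
Taking for $F$ the $2\times2$ matrix units, we get $\E\langle\cG_{22}\rangle=-\bm_X(b\bm)+O_*(W^{-1})$, and (\ref{SD1}) becomes (\ref{SD}). For $F=\be_{\pi/2}\Lambda^2$ we have
\[
\|\cG_{i2}F\mathcal R\|_1\le\|\cG_{i2}\Lambda\|_2\|\Lambda\mathcal R\|_2\lesssim W\eps .
\]
Together with (\ref{exact}) and (\ref{Ptr}), this proves (\ref{cur}).

\emph{Step 4: stability.} Put $\Sigma(\mathbf u)=a'\mathbf u+b\,\bm_X(b\mathbf u)$. By (\ref{contr}) and Cauchy--Schwarz, $d(\Sigma(\mathbf u),\Sigma(\bm))\le d(\mathbf u,\bm)$. The heights of $\Sigma(\mathbf u)$ and $\Sigma(\bm)$ are $O_*(1)$ and $h(\mathbf w)\ge c\delta$. So adding $\mathbf w$ reduces $d$ by a factor $1-\theta$, with $0<1/\theta\lesssim1$. The map $\mathbf u\mapsto-\mathbf u^{-1}$ preserves $d$. Thus
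\[
|\Phi(\mathbf u)-\Phi(\bm)|\le(1-\theta)\,|\mathbf u-\bm|\bigg(\frac{h(\Phi(\mathbf u))\,h(\Phi(\bm))}{h(\mathbf u)\,h(\bm)}\bigg)^{1/2}.
\]
By (\ref{SD}), the last factor is $1+O_*(|\mathbf u-\Phi(\mathbf u)|+W^{-1})$. If it is less than $1+\theta/2$, then (\ref{stab}) follows from the triangle inequality. Otherwise (\ref{stab}) holds because $|\mathbf u-\bm|\lesssim1$.
\end{proof}

\begin{lemma}\label{l:step}
There is a constant $\lambda_0<1$ for which the following statements hold w.o.p., uniformly in $q\in\mathcal D$ and $0\le\phi\le\pi-\delta$.
\begin{itemize}
\item[(i)] $\Im m_{X'}(q)\ge c$ and $\Im m_{X'}(i\tau)\le2/\sqrt a$.
\item[(ii)] $P_{X'}([q]_\phi)=P_X([bm_{X'}(q)]_\phi)+O_*(y+\sqrt\eps/W)$.
\item[(iii)] If $a'=a$, then $|\zeta_{X'}(\phi)|\le\lambda_0|\zeta_X(\phi)|+O_*(r)$ and $|b\,m_{X'}'(q_0)|\le\lambda_0$.
\end{itemize}
Moreover, for $a'=a$ and $P=P_X([q_0]_\phi)$,
\begin{equation}\label{burg}
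\E P_{X'}([q_0]_\phi)=P-\frac{P\,\partial_\phi P}{2bv^2}+2yv\sin\phi+O_*\big(\eps(r+|\zeta_X(\phi)|)\big).
\end{equation}
\end{lemma}

\begin{proof}
At $\phi=0$, Proposition \ref{p:step} says that w.o.p. $m=m_{X'}(q)$ satisfies $\Im m\ge c$ and
\begin{equation}\label{scal}
-1/m=q-E+a'm+b\,m_X(bm)+O_*(r).
\end{equation}
The imaginary part gives $1/\Im m\ge a\Im m-o(1)$, which proves (i).

By (\ref{scal}) and Lemma \ref{l:polar}, $\mathbf u=[m]_\phi$ satisfies $|\mathbf u-\Phi(\mathbf u)|\lesssim\eps$. So $\bm=[m]_\phi+O_*(\eps)$ by (\ref{stab}). Since $\nabla P_X=O_*(\eps)$ and $\eps^2\le Cy$, (ii) follows from (\ref{conc}) and (\ref{cur}).

Now let $a'=a$ and $q=q_0$, and write $\zeta=\zeta_X(\phi)$. Put
\[
\lambda=\frac b{m_0^{-2}-a-b^2m_X'(q_0)},\qquad \phi'=\phi-\frac P{2bv^2},\qquad \mathbf u=[m_0+\lambda\zeta]_{\phi'} .
\]
We have $|m_0^{-2}-a|=2\sqrt{b^2+av^2}>2b$. The Schwarz--Pick lemma gives $|b\,m_X'(q_0)|\le\Im m_X(q_0)/v=1+o(1)$. Hence $|\lambda|\le\lambda_0-c$ for some $\lambda_0<1$.

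By Lemma \ref{l:polar},
\begin{align*}
\bm_X(b\mathbf u)&=\big[m_0+\zeta+b\lambda\zeta\,m_X'(q_0)\big]_{\phi'}-\frac P{2bv}\,\be_{\phi'+\pi/2}+O_*(\eps^2),\\
[q_0]_\phi&=[q_0]_{\phi'}+\frac P{2v}\,\be_{\phi'+\pi/2}+O_*(\eps^2).
\end{align*}
The terms with $\be_{\phi'+\pi/2}$ cancel in $\mathbf w+\Sigma(\mathbf u)$. By the choice of $\lambda$, what remains is
\[
\big[-m_0^{-1}+\lambda\zeta m_0^{-2}\big]_{\phi'}+O_*(y)=-\mathbf u^{-1}+O_*(y).
\]
So (\ref{stab}) gives $\bm=\mathbf u+O_*(r)$. Comparing with (\ref{polar}) for $X'$ and using (\ref{conc}), we get $\zeta_{X'}(\phi)=\lambda\zeta+O_*(r)$ w.o.p. Substituting $\bm=\mathbf u+O_*(r)$ into (\ref{cur}) and expanding $P_X$ around $[q_0]_\phi$ gives (\ref{burg}).

Finally, the error in (\ref{scal}) is holomorphic in $q$, so (\ref{scal}) can be differentiated at $q_0$ by Cauchy's estimate. Since $m_{X'}(q_0)=m_0+o(1)$, this gives $b\,m_{X'}'(q_0)=\lambda+o(1)$.
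\end{proof}

\subsection{Iteration along the wire}

\begin{proposition}\label{p:wire}
W.o.p. the matrices $X_1,\dots,X_n$ are admissible, $|b\,m_{X_j}'(q_0)|\le\lambda_0$ for $j\ge2$, and, uniformly in $0\le\varphi\le\pi-\delta$,
\begin{equation}\label{main}
WP_{X_n}([q_0]_\varphi)=g\,\partial_\varphi\cS(\omega,\varphi)+O_*(Ny\,\vartheta).
\end{equation}
In particular, $Wu_{X_n}(q_0,\varphi)=-g\,\cS(\omega,\varphi)+O_*(Ny\,\vartheta)$.
\end{proposition}

\begin{proof}
For fixed $q$, the semicircle law for one Gaussian block \cite{PS} and (\ref{poinc}) show that w.o.p. $m_{X_1}(q)$ is within $O_*(r)$ of the root of $-1/m=q-E+(a+b)m$ in the upper half-plane. This root has modulus at most $a^{-1/2}$, and equals $m_0$ for $q=q_0$. Also $\cA_{X_1}(q_0)\le Cy$. So $X_1$ is admissible and $\zeta_{X_1}=O_*(r)$.

Stop the recursion (\ref{rec}) at the first non-admissible $X_j$, and consider indices up to and including the stopping index. Apply Lemma \ref{l:step} conditionally at each step. W.o.p., for all these indices, $\zeta_{X_j}=O_*(r)$ and the first two conditions in (\ref{adm}) hold. It remains to check the third condition and to prove (\ref{main}).

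Put $p_j(\phi)=nP_{X_j}([q_0]_\phi)/(2bv^2)$. Before the stopping index, $p_j$, $p_j'$ and $p_j''$ are $O_*(\omega)$. By (\ref{burg}),
\[
\E(p_{j+1}\mid X_1,\dots,X_j)=p_j-\frac1n\,p_jp_j'+\frac\omega n\sin\phi+O_*(\omega r).
\]
The characteristics of this equation are the solutions of
\begin{equation}\label{pend}
\ddot\phi=\omega\sin\phi,\qquad \dot\phi(0)=0 .
\end{equation}
Fix a solution with $\phi(0)\in[0,\pi-\delta]$ and follow it as long as $\phi(t)\le\pi-\delta$. It is nondecreasing, and $\dot\phi\le\omega$. Let $\phi_j=\phi(j/n)$ and $d_j=p_j(\phi_j)-\dot\phi(j/n)$. Taylor's formula gives $d_1=O_*(\omega/n)$ and
\begin{equation}\label{dj}
d_{j+1}=\big(1-p_j'(\phi_j)/n\big)d_j+\xi_{j+1}+O_*(\omega r).
\end{equation}
Here $\xi_j$ are martingale differences, and $\|\xi_j\|_*\lesssim n\sqrt\eps/W$ by (\ref{conc}). By Burkholder's inequality and (\ref{scales}), all their partial sums are w.o.p. $O_*(\sqrt\omega/g)=O_*(\omega\vartheta)$. The other errors in (\ref{dj}) add up to $O_*(n\omega r)=O_*(\omega\vartheta)$.

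The factors $1-p_j'(\phi_j)/n$ are positive. By (\ref{Pder}), they are at most $1$ when $\phi_j\le\pi/2$, and at most $1+p_j(\phi_j)/(n\sin\phi_j)$ otherwise. As long as $|d_j|\le\delta$, every product of these factors is therefore at most
\[
\exp\Big\{\frac1n\sum_{\phi_j>\pi/2}\frac{\dot\phi(j/n)+\delta}{\sin\phi_j}\Big\}\le C\exp\int_{\pi/2}^{\pi-\delta}\frac{d\phi}{\sin\phi}\le\frac C\delta .
\]
Subtract the partial sums of $\xi_j$ from $d_j$ and iterate (\ref{dj}). This gives $d_j=O_*(\omega\vartheta)$, which is much smaller than $\delta$. By induction the bound holds for all $j$ under consideration, and it is uniform in $\phi(0)$.

By Lemma \ref{l:var}(i), for each $j$ there is a solution with $\phi_j=\pi/2$. Hence $p_j(\pi/2)\le2\omega$, and (\ref{P}) gives
\[
\Tr\cA_{X_j}(q_0)\le2WP_{X_j}([q_0]_{\pi/2})\le8vW\eps .
\]
So w.o.p. the recursion is never stopped. Finally, take the solution with $\phi(1)=\varphi$. Then $\dot\phi(1)=2\partial_\varphi\cS$ by Lemma \ref{l:var}(i), and the bound on $d_n$ is (\ref{main}).
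\end{proof}

\section{Proof of Theorem \ref{t:3}}\label{s:4}

Let $\mathcal L=1+\sum_\pm\log(1+\|(X_\bullet\pm i\Gamma)^{-1}\|)$. By Lemma \ref{l:small}, $\E\mathcal L^2\le C\log^2N$. By (\ref{f2}),
\[
0\le-f=\log\big|\det\big(1+2i\Gamma(X_\bullet-i\Gamma)^{-1}\big)\big|\le CW\mathcal L .
\]
So it suffices to prove that w.o.p.
\begin{equation}\label{goal}
|2f(E+iy)+\mathcal F|\le C\delta^{3/4}Ny\,\mathcal L .
\end{equation}
We shall use the elementary inequality
\begin{equation}\label{log}
\sum_i\log(1+x_i)\le\big(1+\log(1+\max_ix_i)\big)\sum_i\frac{x_i}{1+x_i},\qquad x_i\ge0 .
\end{equation}

\subsection{The fully open end}

Let $M=W$. By (\ref{f2}) and (\ref{ell}), $2f=Wu_{X_\bullet}(i\gamma,\pi)$. We first show that the wire forgets the boundary field $i\gamma$.

The holomorphic maps $\Theta_j(q)=b\,m_{X_j}(q)$ preserve the upper half-plane. By Proposition \ref{p:wire}, they satisfy $\Theta_j(q_0)=q_0+O(\eps)$ and $|\Theta_j'(q_0)|\le\lambda_0$ for $j\ge2$. Use a disc coordinate $\xi$ centred at $q_0$. For each $R<1$, the Schwarz lemma gives
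\[
|\Theta_j(\xi)|\le\lambda_R|\xi|+C\eps\quad\text{for }|\xi|\le R,\qquad \text{with }\lambda_R<1 .
\]
The matrix $X_\bullet$ is obtained from $X_{n-1}$ by one step with $a'=a+b$. By Lemma \ref{l:step}(i), the point $b\,m_{X_\bullet}(i\gamma)$ lies w.o.p. in a fixed disc $\{|\xi|\le R\}$, which we include in $\mathcal D$. Applying $\Theta_{n-1},\Theta_{n-2},\dots$ in turn, after $\lceil\log^2N\rceil$ steps we arrive within $O(\eps)$ of $q_0$. The same is true of the orbit of $\Theta_n(q_0)$.

Apply Lemma \ref{l:step}(ii) along both orbits, and use $\nabla P_{X_j}=O_*(\eps)$ at their ends. We obtain
\[
P_{X_\bullet}([i\gamma]_\varphi)=P_{X_n}([q_0]_\varphi)+O_*(y+\sqrt\eps/W)=P_{X_n}([q_0]_\varphi)+O_*(\eps\vartheta)
\]
for $0\le\varphi\le\pi-\delta$. By (\ref{main}) and Lemma \ref{l:var}(i), it follows that
\begin{equation}\label{reg}
Wu_{X_\bullet}(i\gamma,\pi-\delta)=-g\,\cS(\omega,\pi)+O(\delta Ny),\qquad WP_{X_\bullet}([i\gamma]_{\pi-\delta})\le CNy .
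\end{equation}

It remains to pass from $\pi-\delta$ to $\pi$. Let $\alpha_i$ be the eigenvalues of $\cA_{X_\bullet}(i\gamma)$ and put $x_i=\alpha_i\sin^2(\delta/2)/(1-\alpha_i)$. Then
\begin{gather*}
W\big(u_{X_\bullet}(i\gamma,\pi-\delta)-u_{X_\bullet}(i\gamma,\pi)\big)=\sum_i\log(1+x_i),\\
\sum_i\frac{x_i}{1+x_i}=W\tan(\delta/2)\,P_{X_\bullet}([i\gamma]_{\pi-\delta})\le C\delta Ny .
\end{gather*}
Also $(1-\alpha_i)^{-1/2}\le\|S^{-1}\|\le1+2\gamma\|(X_\bullet-i\gamma)^{-1}\|$. Now (\ref{log}) and (\ref{reg}) give (\ref{goal}).

\subsection{The partially open end}

In case (b) we have $M/W\asymp\eps$, and the last block carries no field of order one. We therefore add $A^\bullet$ along a characteristic. In this subsection $h=h_{\pi/2}$.

\begin{lemma}\label{l:flow}
Let $K$ be a deterministic $W\times W$ matrix and let $h(\bq)>0$. Put $\bm=\bm_K(\bq)$ and $\bq_t=\bq-tb\bm$, and assume that $Wh(\bq_1)h(\bm)\ge\log^5N$. Then w.o.p.
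\[
|\bm_{K+A^\bullet}(\bq_1)-\bm|\le h(\bm),\qquad \ell_{K+A^\bullet}(\bq_1)=\ell_K(\bq)+\tfrac b2\tr\bm^2+O_*(W^{-1}).
\]
\end{lemma}

\begin{proof}
Let $A_t$ be a matrix Brownian motion with $A_1=A^\bullet$. Put
\[
\cG=(\mathbf K+A_t+\bq_t)^{-1},\qquad \mathbf d_t=\bm_{K+A_t}(\bq_t)-\bm,\qquad \eta_t=h(\bq_t).
\]
Then $\dot\eta_t=-bh(\bm)$, and $\eta_0/\eta_1\le W$ by (\ref{ward}). Stop the process when $|\mathbf d_t|$ reaches $h(\bm)/\log N$. It\^o's formula and (\ref{ward}) give
\[
d\mathbf d_t=b\langle\cG\mathbf d_t\cG\rangle\,dt+O\Big(\frac{h(\bm)}{W\eta_t^2}\Big)dt+d\mathcal N_t,\qquad
|\langle\cG\mathbf d_t\cG\rangle|\le\Big(1+\frac1{\log N}\Big)\frac{h(\bm)}{\eta_t}|\mathbf d_t| .
\]
The martingale $\mathcal N$ has quadratic variation at most $C\int_0^th(\bm)W^{-2}\eta_s^{-3}ds\le C(W\eta_t)^{-2}$. So w.o.p. $|\mathcal N_t|\le\log N/(W\eta_t)$ for all $t$.

The Gronwall factor between times $s$ and $t$ is $(\eta_s/\eta_t)^{1+1/\log N}\le C\eta_s/\eta_t$. Hence $|\mathbf d_t|\le C\log^2N/(W\eta_t)$, and the process is not stopped. Similarly,
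\[
d\,\ell_{K+A_t}(\bq_t)=\frac b2\big(\tr\bm^2-\tr\mathbf d_t^2\big)dt+O\Big(\frac{h(\bm)}{W\eta_t}\Big)dt+d\mathcal N_t',
\]
where $\mathcal N'$ has quadratic variation at most $CW^{-2}\log N$. Since $\int_0^1|\mathbf d_t|^2dt\lesssim(W^2\eta_1h(\bm))^{-1}\le W^{-1}$, the lemma follows.
\end{proof}

Write $X=X_n$. The laws of $X$ and $A^\bullet$ are invariant under unitary ($\beta=2$) or orthogonal ($\beta=1$) conjugation. We may thus take $\Pi$ to be uniformly distributed and independent of them. Condition on an $X$ for which the conclusions of Proposition \ref{p:wire} hold.

Let $K_\pm=X\pm i\Gamma$ and $\cG=(\bX+[q]_\phi)^{-1}$. By (\ref{ell}),
\begin{align*}
\ell_{K_\pm}([q]_\phi)&=2W^{-1}\log|\det(X+q)|+U_\pm(q,\phi),\\
U_\pm&=u_X+W^{-1}\log\det(1\pm\gamma\be_0\Pi\cG\Pi).
\end{align*}
Let $\delta\le\phi\le\pi-\delta$ and $q=q_0$. By (\ref{haar}) and Lemma \ref{l:polar}, w.o.p. $\Pi\cG\Pi=-[m_0]_\phi\Pi+O_*(\sqrt\eps)$ in operator norm, and the same holds for the $\phi$-derivatives of both sides. The matrix $1\mp\gamma\be_0[m_0]_\phi$ is a multiple of a unitary matrix, with determinant $1+\gamma^2\pm2\gamma v\cos\phi\ge\sin^2\phi$. Hence, with
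\[
V_\pm(\phi)=u_X(q_0,\phi)+\frac MW\log(1+\gamma^2\pm2\gamma v\cos\phi),
\]
we have at $q=q_0$
\begin{equation}\label{UV}
|U_\pm-V_\pm|+|\partial_\phi U_\pm-V_\pm'|\lesssim\eps^{3/2}.
\end{equation}
For $|q-q_0|\lesssim\eps$, the first and second derivatives of $U_\pm$ are $O_*(\eps)$.

Fix a sign and drop it from the notation. Put $\eta=\delta^{3/4}\eps$, and let $\phi$ maximize $V(\phi)+2v\eta\sin\phi$ on $[0,\pi]$. By (\ref{P}) and (\ref{adm}), $V'\ge-C\eps\sin\phi$ on $(0,\pi/2]$ and $V'\le C\eps\sin\phi$ on $[\pi/2,\pi)$. So the maximizer satisfies
\begin{equation}\label{crit}
\sin\phi\ge c\,\delta^{3/4}\ge\delta,\qquad V'(\phi)=-2v\eta\cos\phi,\qquad V(\phi)=\max V+O(\eta).
\end{equation}
As in (\ref{polar}), the endpoint of the characteristic starting at $[q]_\phi$ is
\[
\bq_1=[q]_\phi-b\,\bm_K([q]_\phi)=\big[q-b\,m_X(q)+b\,\partial_qU\big]_\phi-\frac{b\,\partial_\phi U}{2\Im q}\,\be_{\phi+\pi/2}.
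\]
The expression in square brackets is $O_*(\eps)$ at $q_0$, and $|1-b\,m_X'(q_0)|\ge1-\lambda_0$. One Newton step gives $q=q_0+O_*(\eps)$ for which this expression equals $i\eta\sin\phi+O_*(\eps^2)$. With this choice, (\ref{UV}) and (\ref{crit}) give
\[
\bq_1=\eta\big(\sin\phi\,\be_\phi+\cos\phi\,\be_{\phi+\pi/2}\big)+O_*(\eps^{3/2})=\eta\,\be_{\pi/2}+O_*(\eps^{3/2}).
\]
Moreover, $\bm=\bm_K([q]_\phi)=[m_0]_\phi+O_*(\eps)$, so $h(\bm)\ge c\delta$. Since $W\eps=Ny\ge c\log^{C_0}N$, Lemma \ref{l:flow} applies.

We have $\frac b2\tr\bm^2=b^{-1}\Re q^2+O(\eta)$. Put $Z(q)=2W^{-1}\log|\det(X+q)|+b^{-1}\Re q^2$. Then $\partial_qZ=q/b-m_X(q)=O_*(\eps)$ between $q_0$ and $q$. Therefore w.o.p.
\[
\ell_{K+A^\bullet}(\bq_1)=Z(q_0)+\max V+O(\eta),\qquad |\bm_{K+A^\bullet}(\bq_1)|\le3 .
\]
Since $|\bq_1-\eta\be_{\pi/2}|=o(\eta)$, (\ref{contr}) shows that $|\bm_{K+A^\bullet}|\le4$ on the segment joining these two points. So $\bq_1$ may be replaced by $\eta\be_{\pi/2}$ in the formula for $\ell$.

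Next, let $s_i$ be the singular values of $K+A^\bullet$ and put $x_i=\eta^2/s_i^2$. Then
\[
W^{-1}\sum_i\frac{x_i}{1+x_i}=\eta\,h\big(\bm_{K+A^\bullet}(\eta\be_{\pi/2})\big)\le4\eta .
\]
By (\ref{herm}) and (\ref{log}), $0\le\ell_{K+A^\bullet}(\eta\be_{\pi/2})-\ell_{K+A^\bullet}(0)\le C\eta\mathcal L$. The term $Z(q_0)$ is the same for both signs, so (\ref{f2}) gives
\[
2f=W(\max V_--\max V_+)+O(W\eta\mathcal L).
\]
The function $V_+$ is maximal at $0$, and
\[
W\big(V_-(\varphi)-V_+(0)\big)=Wu_X(q_0,\varphi)+M\log\big(1-T\cos^2(\varphi/2)\big).
\]
For $\varphi\le\pi-\delta$, Proposition \ref{p:wire} replaces $Wu_X$ by $-g\cS$. On $[\pi-\delta,\pi]$ both $u_X$ and $-\cS$ are nonincreasing, and the last term varies by $O(M\delta^2)$. Omitting this interval therefore changes the maximum, and also $\mathcal F$, by $O(M\delta^2)$. Since $W\eta=\delta^{3/4}Ny$, we obtain (\ref{goal}). \qed

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:5}

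Let $y_N=n^{-2}$ in Theorem \ref{t:1} and $y_N=M/N$ in Theorem \ref{t:2}. Let $\pi_E$ be the image of $\mu$ under $\omega\mapsto bv\omega$ in the first case, and the image of $\mu_{\kappa,T}$ under $s\mapsto s/4v$ in the second. In the second case $\mathcal F=M\Psi_{M/g,T}(4vNy/M)$ and $M/g\to\kappa$. In both cases, Theorem \ref{t:3} and Lemma \ref{l:var} give
\begin{equation}\label{lim}
\frac{f(E+iy_Nt)}{Ny_N}\to-2\pi\rho(E)\int\min(t,t')\,\pi_E(dt')
\end{equation}
in $L^1(\mathbb P\otimes dE\,dt)$ on compact subsets of $\Omega=(-2,2)\times(0,\infty)$.

By (\ref{f}), the Laplacian of $f$ in the upper half-plane is $2\pi\sum_l\delta_{z_l}$. So for $\chi\in C_c^\infty(\Omega)$,
\[
\frac1N\sum_l\chi\Big(\Re z_l,\frac{\Im z_l}{y_N}\Big)=\frac1{2\pi}\int\big(y_N^2\partial_E^2\chi+\partial_t^2\chi\big)\frac{f(E+iy_Nt)}{Ny_N}\,dE\,dt .
\]
Since $y_N\to0$ and $-\partial_t^2\min(t,t')=\delta(t-t')$, the right-hand side converges in $L^1(\mathbb P)$ to $\int\rho(E)\int\chi(E,t)\,\pi_E(dt)\,dE$. The limiting measure has total mass one on $\Omega$. Hence the convergence extends to all bounded continuous $\chi$. The last two assertions of Theorem \ref{t:2} are contained in Lemma \ref{l:var}(iii). \qed

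\section{Appendix}

\subsection{The variational problem}

\begin{lemma}\label{l:var}
Let $\omega>0$.
\begin{itemize}
\item[(i)] For $\varphi\in[0,\pi)$ and $t_0\in(0,1]$, equation (\ref{pend}) has exactly one solution which stays in $[0,\pi]$ on $[0,t_0]$ and has $\phi(t_0)=\varphi$. For $t_0=1$ it is the minimizer in (\ref{action}), and $\partial_\varphi\cS=\dot\phi(1)/2\in[0,\omega/2]$.
\item[(ii)] $\cS(\omega,\pi)=\int\min(\omega,\omega')\,\mu(d\omega')$, with $\mu$ of (\ref{law}).
\item[(iii)] $\Psi_{\kappa,T}(s)$ is continuous in $\kappa\ge0$. It equals $\int\min(s,s')\,\mu_{\kappa,T}(ds')$ for a probability measure $\mu_{\kappa,T}$ with the properties stated in Theorem \ref{t:2}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The case $\varphi=0$ is trivial. Otherwise put $k=\cos(\phi(0)/2)$ and $\cos(\phi/2)=k\sin\psi$. Conservation of energy gives
\begin{equation}\label{psi}
-\dot\psi=\sqrt\omega\,\sin(\phi/2)=\sqrt\omega\,\sqrt{1-k^2\sin^2\psi}.
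\end{equation}
The time needed to reach $\varphi$ is
\[
\omega^{-1/2}\int_{\psi_*}^{\pi/2}(1-k^2\sin^2\psi)^{-1/2}d\psi,\qquad \sin\psi_*=k^{-1}\cos(\varphi/2).
\]
It increases strictly from $0$ to $\infty$ as $k$ goes from $\cos(\varphi/2)$ to $1$. This proves existence and uniqueness.

Folding a path into $[0,\pi]$ does not change its action. So there is a minimizer with values in $[0,\pi]$, and it solves (\ref{pend}). The formula for $\partial_\varphi\cS$ is the first variation, and $0\le\dot\phi\le\omega$ follows from (\ref{pend}).

(ii) For $\varphi=\pi$, a minimizer in $[0,\pi]$ is either $\phi\equiv\pi$ or, by (\ref{psi}), the solution with $\mathsf K(k)=\sqrt\omega$. For $\omega\le\pi^2/4$ only the constant is available, and $\cS=\omega$. For $\omega>\pi^2/4$ the second variation at the constant has a negative direction. In that case (\ref{psi}) gives
\[
\partial_\omega\cS=\int_0^1\sin^2\frac\phi2\,dt=\frac{\mathsf E(k)}{\sqrt\omega}=\frac{\mathsf E(k)}{\mathsf K(k)} .
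\]

(iii) As a minimum of affine functions, $\Psi$ is concave in $s$ and in $1/\kappa$. In particular, it is continuous in $\kappa>0$. The inequality $\sin^2(\phi(t)/2)\ge\sin^2(\phi(1)/2)-\frac12\|\dot\phi\|_{L^2}$ gives
\[
\Psi_{0,T}(s)-\kappa s^2/4\le\Psi_{\kappa,T}(s)\le\Psi_{0,T}(s),
\]
which proves continuity at $\kappa=0$.

Minimizing over $\sin^2(\varphi/2)\in[0,1]$, we find that $\Psi_{0,T}'(s)$ is $1/s-(1-T)/T$ truncated to $[0,1]$. This gives the stated law for $\kappa=0$, and shows that $\Psi_{\kappa,T}(s)=o(s)$ as $s\to\infty$.

For $\kappa>0$ put $\xi=\cos(\phi/2)$. The functional which defines $\kappa(\Psi_{\kappa,T}(s)-s)$ is at least
\[
\int_0^1(\dot\xi^2-\kappa s\,\xi^2)\,dt+\kappa T\xi(1)^2,
\]
and it agrees with this form to second order at $\xi=0$. Hence $\Psi_{\kappa,T}(s)=s$ exactly when the form is nonnegative, that is, for $s\le s_*$. Here $s_*<T$, because $\tan x>x$ on $(0,\pi/2)$.

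Thus $\Psi_{\kappa,T}$ is concave and nondecreasing, equals $s$ exactly on $[0,s_*]$, and is $o(s)$ at infinity. So $\mu_{\kappa,T}=-\Psi_{\kappa,T}''$ is a probability measure whose support starts at $s_*$.
\end{proof}

\subsection{Probabilistic estimates}

We use two standard concentration inequalities. For a smooth function $F$ of a standard Gaussian vector and $p\ge2$,
\begin{equation}\label{poinc}
\|F-\E F\|_{L^p}\le C\sqrt p\,\big\|\,|\nabla F|\,\big\|_{L^p}.
\end{equation}
For a deterministic $W\times W$ matrix $F$ and a uniformly distributed real or complex projection $\Pi$ of rank $M$,
\begin{equation}\label{haar}
\mathbb P\Big(\big\|\Pi F\Pi-W^{-1}(\Tr F)\,\Pi\big\|>C\|F\|\sqrt{M/W}\Big)\le e^{-M}.
\end{equation}
The latter follows from concentration on the orthogonal or unitary group and a net on the unit sphere of $\mathbb C^M$.

\begin{lemma}\label{l:small}
Let $K$ be a $W\times W$ matrix independent of $A^\bullet$, with $K=K^T$ if $\beta=1$. Then $\mathbb P(\|(K+A^\bullet)^{-1}\|>t)\le CW^4/t$.
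\end{lemma}

\begin{proof}
Let $x$ be a fixed unit vector, real if $\beta=1$. By the Schur complement formula, $x^*(K+A^\bullet)^{-1}x=(\xi+\xi')^{-1}$. Here $\xi=x^*A^\bullet x$ is a real Gaussian variable of variance at least $b/W$, and it is independent of $\xi'$. So this form exceeds $t$ in modulus with probability at most $C\sqrt W/t$. By polarization, each entry of the inverse is a combination of at most four such forms. A union bound finishes the proof.
\end{proof}

For $\beta=1$ the recursion (\ref{rec}) preserves symmetry, so the lemma applies to $K=X_n\pm i\Gamma$.

\begin{thebibliography}{99}\small
\bibitem{Bee} C.~W.~J. Beenakker, Random-matrix theory of quantum transport, Rev. Mod. Phys. 69 (1997), 731.
\bibitem{BGS} F. Borgonovi, I. Guarneri, D.~L. Shepelyansky, Statistics of quantum lifetimes in a classically chaotic system, Phys. Rev. A 43 (1991), 4517.
\bibitem{Dr} R. Drogin, Localization of one-dimensional random band matrices, arXiv:2508.05802.
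\bibitem{ER} L. Erd\H os, V. Riabov, The zigzag strategy for random band matrices, arXiv:2506.06441.
\bibitem{FZ} J. Fan, G. Zou, Poisson statistics of one-dimensional random band matrices, arXiv:2609.23389.
\bibitem{Fy1} Y.~V. Fyodorov, Reflection resonances in the one-dimensional Anderson localization: finite-length statistics, Wigner time delay, and boundary eigenfunctions, arXiv:2608.15562.
\bibitem{Fy2} Y.~V. Fyodorov, The $N$-channel white-noise Schr\"odinger operator in all three Dyson classes. I, arXiv:2611.21067.
\bibitem{FM} Y.~V. Fyodorov, A.~D. Mirlin, Scaling properties of localization in random band matrices: a $\sigma$-model approach, Phys. Rev. Lett. 67 (1991), 2405.
\bibitem{FSav} Y.~V. Fyodorov, D.~V. Savin, Random matrix theory for chaotic wave scattering and transport, arXiv:2606.10957.
\bibitem{FST} Y.~V. Fyodorov, M.~A. Skvortsov, K.~S. Tikhonov, Resonances in a single-lead reflection from a disordered medium: $\sigma$-model approach, Ann. Phys. 460 (2024), 169568.
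\bibitem{FSom} Y.~V. Fyodorov, H.-J. Sommers, Statistics of resonance poles, phase shifts and time delays in quantum chaotic scattering, J. Math. Phys. 38 (1997), 1918.
\bibitem{GR} P. Ghosal, G. Remy, Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices, arXiv:2611.15085.
\bibitem{HILSS} F. Haake, F. Izrailev, N. Lehmann, D. Saher, H.-J. Sommers, Statistics of complex levels of random matrices for decaying systems, Z. Phys. B 88 (1992), 359.
\bibitem{HRS} J.~W. Helton, R. Rashidi Far, R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, Int. Math. Res. Not. (2007).
\bibitem{HL} J. Huang, B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, Probab. Theory Relat. Fields 175 (2019), 209.
\bibitem{Ko} T. Kottos, Statistics of resonances and delay times in random media: beyond random matrix theory, J. Phys. A 38 (2005), 10761.
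\bibitem{Naz} Yu.~V. Nazarov, Limits of universality in disordered conductors, Phys. Rev. Lett. 73 (1994), 134.
\bibitem{PS} L. Pastur, M. Shcherbina, Eigenvalue Distribution of Large Random Matrices, AMS, 2011.
\bibitem{SS21} M. Shcherbina, T. Shcherbina, Universality for 1d random band matrices, Commun. Math. Phys. 385 (2021), 667.
\bibitem{SS22} M. Shcherbina, T. Shcherbina, Finite-rank complex deformations of random band matrices: sigma-model approximation, arXiv:2112.04455.
\bibitem{vSW} P. von Soosten, S. Warzel, Random characteristics for Wigner matrices, Electron. Commun. Probab. 24 (2019).
\bibitem{YY} H.-T. Yau, J. Yin, Delocalization of one-dimensional random band matrices, arXiv:2501.01718.
\end{thebibliography}

\end{document}
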